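# Bounded symbols and convex sublevel sets: a short proof of the one-component characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Looi and Ma recently proved that every bounded truncated Toeplitz operator on $K_\Theta$ has a bounded symbol if and only if $\Theta$ is one-component. We give a one-page proof of necessity. It uses an identity for reproducing kernels and the second derivative test at the maximum of $|\Theta|$ on a geodesic segment. It also shows that the sublevel sets of $|\Theta|$ at levels near $1$ are hyperbolically convex. We then prove sufficiency directly from classical Hardy space theory.

## 1. Introduction

Let $\Theta$ be a nonconstant inner function on the unit disk $\mathbb D$, and let $m$ be normalized Lebesgue measure on $\mathbb T=\partial\mathbb D$. Put $K_\Theta=H^2\ominus\Theta H^2$. The subspace $K_\Theta^\infty=K_\Theta\cap H^\infty$ is dense in $K_\Theta$.

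A bounded operator $A$ on $K_\Theta$ is a *truncated Toeplitz operator* with *symbol* $\varphi\in L^2(m)$, written $A=A_\varphi$, if
$$
\langle Af,g\rangle=\int_{\mathbb T}\varphi f\bar g\,dm\qquad(f,g\in K_\Theta^\infty). \tag{1}
$$
These operators form the space $\mathcal T(\Theta)$. Let $b(A)\in[\|A\|,\infty]$ be the infimum of $\|\varphi\|_\infty$ over all symbols of $A$.

For $g\in L^2(m)$ write $\tilde g=\bar z\Theta\bar g$. This is an antilinear isometric involution, and $g\in K_\Theta$ if and only if both $g$ and $\tilde g$ lie in $H^2$. The reproducing kernel of $K_\Theta$ at $w\in\mathbb D$ and its conjugate are
$$
k_w=\frac{1-\overline{\Theta(w)}\,\Theta}{1-\bar wz},\qquad
\tilde k_w=\frac{\Theta-\Theta(w)}{z-w}.
$$
The rank-one operator $R_wf=f(w)\tilde k_w$ belongs to $\mathcal T(\Theta)$: by Cauchy's formula it has the symbol $\Theta/(z-w)$ [11, Theorem 5.1]. Put
$$
R_*=\sup_{w\in\mathbb D}\frac{b(R_w)}{\|R_w\|},\qquad
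\Omega_t=\{z\in\mathbb D:|\Theta(z)|<t\}\quad(0<t<1).
$$
Each $\Omega_t$ is nonempty, since otherwise $1/\Theta$ would also be inner. Following Cohn [4], we call $\Theta$ *one-component* if some $\Omega_t$ is connected. A subset of $\mathbb D$ is *hyperbolically convex* if it contains the hyperbolic geodesic segment between any two of its points.

**Theorem.** *For a nonconstant inner function $\Theta$, the following are equivalent.*

- (i) *$\Theta$ is one-component.*
- (ii) *Every operator in $\mathcal T(\Theta)$ has a bounded symbol.*
- (iii) *$R_*<\infty$.*
- (iv) *$\Omega_t$ is hyperbolically convex for all $t$ sufficiently close to $1$.*

### Previous results

Sarason [11] asked whether (ii) always holds. Baranov, Chalendar, Fricain, Mashreghi and Timotin [3] gave counterexamples, used the operators $R_w$ as tests, and conjectured that (i) and (ii) are equivalent. Baranov, Bessonov and Kapustin [2, Corollary 2.5] deduced (i)⇒(ii) from their duality theory and an embedding theorem of Aleksandrov [1].

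The equivalence of (i), (ii) and (iii) is due to Looi [8, Theorem 1.1] and Ma [9, Theorem 1.1]. Both quote [2] for (i)⇒(ii), and both prove (iii)⇒(i) in two stages.

The first stage is a lower bound, where $|\Theta|$ is near $1$, for the hyperbolic derivative
$$
\eta(w)=\frac{(1-|w|^2)\,|\Theta'(w)|}{1-|\Theta(w)|^2}.
$$
After establishing Möbius invariance of the problem, Looi computes the symbol of $R_0$ of least $L^2$ norm, using the description of all symbols of the zero operator. Ma instead builds two inner divisors of $\Theta$ from angularly separated parts of its zeros and singular measure.

In the second stage, both lift radial paths through $\Theta$. They use completeness of the hyperbolic metric to continue the lifts, and then prove that the lifts define a continuous retraction of $\mathbb D$ onto a sublevel set ([8, Lemma 2.2], [9, Lemma 3.1]).

### What is new

1. **The second stage becomes a comparison of two Taylor coefficients** (Lemma 2). No path lifting, differential equation, completeness argument or retraction is needed. The argument gives the stronger conclusion (iv), which appears to be new. Hyperbolic convexity of other kinds of level sets is studied in [6].

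2. **The first stage becomes one identity and the Cauchy–Schwarz inequality** (Lemma 1). We work directly at $w$, with no change of variable, description of null symbols or minimization. The resulting inequality is [8, Proposition 2.1] up to a factor of at most $2$. Our test vector corresponds to a function that Looi uses, after Möbius and Crofoot transforms, for a quantitative refinement [8, Lemma 4.2].

3. **The implication (i)⇒(ii) gets a short direct proof** (Section 3). We follow the positive majorant method of Volberg [12], also used in [2, Section 7] and [8, Appendix A]. Our majorant is an average of squared kernels at interior points. This avoids embedding theorems, covering maps and boundary estimates for $\Theta'$.

Section 2 alone replaces the proofs of the theorem in [8] and [9]. Section 3 removes the dependence on [2]. Section 4, which is not needed for the theorem, recovers Looi's sharp quantitative bound.

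Apart from classical facts about Hardy spaces [7], we use only that $\mathcal T(\Theta)$ is closed in the operator norm [11, Theorem 4.2], and only in the routine implication (ii)⇒(iii).

## 2. From bounded symbols to convexity

**Lemma 1.** *If $R_*<\infty$, then $1-\eta(w)^2\le R_*^2\,(1-|\Theta(w)|^2)$ for all $w\in\mathbb D$.*

*Proof.* Put
$$
a=\Theta(w),\qquad N=\|k_w\|_2^2=\|R_w\|=\frac{1-|a|^2}{1-|w|^2},\qquad
c=\frac{\Theta'(w)}{N},\qquad B=\frac{z-w}{1-\bar wz}.
$$
Since $\langle\tilde k_w,k_w\rangle=\Theta'(w)$, the function $g=k_w-\bar c\,\tilde k_w$ is orthogonal to $\tilde k_w$. Hence
$$
\|g\|_2^2=g(w)=N(1-\eta(w)^2).
$$
The function $\tilde g=\tilde k_w-ck_w$ vanishes at $w$. Thus $\widetilde{Bg}=\tilde g/B\in H^2$, and so $Bg\in K_\Theta$.

Let $\psi$ be a bounded symbol of $R_w$. Since $R_wg=\|g\|_2^2\,\tilde k_w$ and $R_w(Bg)=0$,
$$
N\|g\|_2^2=\langle R_wg,\tilde k_w\rangle+\bar a\,\langle R_w(Bg),k_w\rangle
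=\int_{\mathbb T}\psi g\,z\bar\Theta\,\bigl(k_w+\bar aB\tilde k_w\bigr)\,dm .
$$
In the last factor $\Theta$ cancels:
$$
k_w+\bar aB\tilde k_w=\frac{(1-\bar a\Theta)+\bar a(\Theta-a)}{1-\bar wz}=\frac{1-|a|^2}{1-\bar wz}.
$$
Estimating the integral, dividing by $N$ and taking the infimum over $\psi$, we obtain
$$
\|g\|_2^2\le R_*(1-|a|^2)\int_{\mathbb T}\frac{|g|}{|1-\bar wz|}\,dm. \tag{2}
$$
By Cauchy–Schwarz, the integral is at most $\|g\|_2(1-|w|^2)^{-1/2}$. Hence $\|g\|_2^2\le R_*^2N(1-|a|^2)$, which is the claim. ∎

**Lemma 2.** *If the restriction of $|\Theta|$ to a hyperbolic geodesic has a local maximum at $w$, then $\eta(w)^2\le 1/2$.*

*Proof.* The hyperbolic derivative is invariant under composition with disk automorphisms. So we may assume that $w=0$, that the geodesic is $(-1,1)$, and that $a=\Theta(0)\ge0$. Write
$$
u=\frac{a-\Theta}{1-a\Theta}=c_1z+c_2z^2+\cdots .
$$
Then $|c_1|=\eta(0)$, and the Schwarz–Pick lemma for $u/z$ gives $|c_2|\le1-|c_1|^2$.

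The map $\lambda\mapsto(a-\lambda)/(1-a\lambda)$ sends $\{|\lambda|\le a\}$ onto the closed disk with diameter $[0,2a/(1+a^2)]$. That disk lies in the closed disk with diameter $[0,1]$. Therefore
$$
|u(x)|^2\le\operatorname{Re}u(x)\qquad\text{for all small real }x.
$$
Add the inequalities for $x$ and $-x$, divide by $2x^2$, and let $x\to0$. This gives $|c_1|^2\le\operatorname{Re}c_2\le1-|c_1|^2$. ∎

**Proof of (iii)⇒(iv).** Let $1-t^2<1/(2R_*^2)$. Suppose that a geodesic segment with endpoints in $\Omega_t$ is not contained in $\Omega_t$. Then the maximum of $|\Theta|$ on the segment is at least $t$, so it is attained at a point $w$ other than the endpoints. Lemmas 2 and 1 give
$$
\tfrac12\le1-\eta(w)^2\le R_*^2(1-t^2)<\tfrac12,
$$
a contradiction. ∎

**Proof of (iv)⇒(i).** Hyperbolically convex sets are connected. ∎

**Proof of (ii)⇒(iii).** This is the standard argument of [3, Section 4]. Under (ii), the contraction $\psi\mapsto A_\psi$ maps $L^\infty(m)$ onto the Banach space $\mathcal T(\Theta)$. By the open mapping theorem, $b(A)/\|A\|$ is bounded on $\mathcal T(\Theta)\setminus\{0\}$. ∎

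## 3. From connectedness to bounded symbols

The first lemma uses the classical reflection device from the proof of Lindelöf's theorem on asymptotic values. A related estimate is obtained from Hall's lemma in [10].

**Lemma 3.** *If $\Omega_t$ is connected, there are $S\subset\mathbb D$ and $s<1$ such that*
$$
S\text{ is starlike about }0,\qquad \Omega_t\subset S,\qquad |\Theta|\le s\text{ on }S. \tag{3}
$$

*Proof.* Let $S$ be the union of the segments $[0,p]$ with $p\in\Omega_t$. Fix $p_0\in\Omega_t$, and let $\tau<1$ be the larger of $t$ and $\max_{[0,p_0]}|\Theta|$. We show that $s=\sqrt\tau$ works.

Given $p\in\Omega_t$, there is a path $\gamma$ in $\mathbb D$ from $0$ to $p$, through $p_0$, on which $|\Theta|\le\tau$. After a rotation we may assume $p\ge0$. Let $\Gamma$ be the closed curve that follows $\gamma$ and returns along the mirror image of $\gamma$ in the real axis. The holomorphic function $H(z)=\Theta(z)\overline{\Theta(\bar z)}$ satisfies $|H|\le\tau$ on $\Gamma$.

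If $x\in[0,p]$ is not on $\Gamma$, then $\arg(z-x)$ changes by an odd multiple of $\pi$ along $\gamma$. So $\Gamma$ has odd winding number about $x$, and $x$ lies in a bounded component of $\mathbb C\setminus\Gamma$. By the maximum principle, $|\Theta(x)|^2=H(x)\le\tau$ for every $x\in[0,p]$. ∎

Now let
$$
X=\{f\in L^\infty(m):\ \bar z\Theta f\in H^\infty\text{ and }\bar z\Theta\bar f\in H^\infty\}.
$$
This linear space is closed under complex conjugation. It contains $g\bar h$ for all $g,h\in K_\Theta^\infty$, since $\bar z\Theta g\bar h=g\tilde h$. From now on, $C$ denotes an absolute constant that may change from line to line.

**Lemma 4.** *Assume (3). For every real-valued $f\in X$ there is $G\in X$ with*
$$
G\ge|f|\ \text{ a.e.},\qquad \|G\|_1\le\frac{C}{t(1-s)}\,\|f\|_1 .
$$

*Proof.* Let $F=\bar z\Theta f\in H^\infty$ and $F^*(\zeta)=\sup_{0\le\rho<1}|F(\rho\zeta)|$. The Hardy–Littlewood maximal theorem for $H^1$ gives $\|F^*\|_1\le C\|F\|_1=C\|f\|_1$.

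For $\zeta\in\mathbb T$ put $d(\zeta)=\operatorname{dist}(\zeta,S)\le1$. If $d(\zeta)=0$, then $|\Theta|\le s$ on the radius $[0,\zeta)$, by (3) and continuity. Since $\Theta$ is inner, it follows that $d>0$ almost everywhere. We can therefore choose $\varepsilon\in(0,1)$ with $\|f\|_\infty\,m\{d<2\varepsilon\}\le\|f\|_1$. Put
$$
\delta=\max(d,\varepsilon),\qquad
M=F^*+\|f\|_\infty\mathbf 1_{\{d<2\varepsilon\}},\qquad
I(\xi)=\{\xi e^{ix}:|x|<\delta(\xi)/2\}.
$$
Then $\delta$ is $1$-Lipschitz, $M$ is bounded, and $\|M\|_1\le C\|f\|_1$. The cutoff $\varepsilon$ serves only to make $G$ bounded.

*Step 1: a mean value estimate.* We claim that
$$
|f(\xi)|\le\frac{8}{t\,\delta(\xi)}\int_{I(\xi)}M\,dm\qquad\text{for a.e. }\xi\in\mathbb T. \tag{4}
$$
If $d(\xi)<\varepsilon$, then $M\ge\|f\|_\infty$ on $I(\xi)$, and (4) follows from $m(I(\xi))=\delta(\xi)/(2\pi)$.

Otherwise put $r=\delta(\xi)/2=d(\xi)/2$. For $\lambda=x+iy$ with $|\lambda|<r$ and $y>0$, the point $z=\xi e^{i\lambda}\in\mathbb D$ satisfies $|z-\xi|\le|\lambda|<d(\xi)$, so $|\Theta(z)|\ge t$. Hence $h(\lambda)=zF(z)/\Theta(z)$ is bounded and holomorphic in this half-disk, and
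$$
|h(x+iy)|\le F^*(\xi e^{ix})/t.
$$
Its boundary values on the diameter are $f(\xi e^{ix})$, which are real almost everywhere. By the reflection principle for bounded functions, $h$ extends holomorphically to $|\lambda|<r$ with $h(\bar\lambda)=\overline{h(\lambda)}$. Taking the area mean over this disk gives
$$
|h(0)|\le\frac{1}{\pi r^2}\cdot\frac{2r}{t}\int_{-r}^{r}F^*(\xi e^{ix})\,dx
=\frac{8}{t\,\delta(\xi)}\int_{I(\xi)}F^*\,dm .
$$
Here $h(0)$ is the radial limit of $zF/\Theta$ at $\xi$, which equals $f(\xi)$ for almost every $\xi$. This proves (4).

*Step 2: comparison with squared kernels.* For $\zeta\in\mathbb T$ choose $p(\zeta)\in S$ with $|p(\zeta)-\zeta|<2\delta(\zeta)$. Taking the first such point in a fixed dense sequence in $S$ makes this choice measurable. The point $w=(1-\delta(\zeta))p(\zeta)$ lies in $S$, and
$$
|\Theta(w)|\le s,\qquad 1-|w|\ge\delta(\zeta)\ge\varepsilon,\qquad |w-\zeta|\le3\delta(\zeta).
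$$
The functions $\kappa_\zeta=|k_w|^2/\|k_w\|_2^2$ belong to $X$, have integral $1$, and are bounded uniformly in $\zeta$.

If $\zeta\in I(\xi)$, the Lipschitz property gives $|\xi-\zeta|\le\delta(\xi)/2\le\delta(\zeta)\le3\delta(\xi)/2$. In particular $|\xi-w|\le4\delta(\zeta)$, and so
$$
\kappa_\zeta(\xi)\ge\frac{1-|\Theta(w)|}{1+|\Theta(w)|}\cdot\frac{1-|w|^2}{|\xi-w|^2}
\ge\frac{1-s}{32\,\delta(\zeta)}\ge\frac{1-s}{48\,\delta(\xi)}. \tag{5}
$$
Define
$$
G(\xi)=\frac{384}{t(1-s)}\int_{\mathbb T}M(\zeta)\,\kappa_\zeta(\xi)\,dm(\zeta).
$$
This function is bounded, and $G\ge|f|$ almost everywhere by (4) and (5). By Fubini's theorem, $\|G\|_1=384\|M\|_1/(t(1-s))$, and the negative Fourier coefficients of $\bar z\Theta G$ vanish. Since $G$ is real, it lies in $X$. ∎

**Proof of (i)⇒(ii).** By Lemma 3, condition (3) holds.

We first note that every nonnegative $u\in X$ equals $|g|^2$ for some $g\in K_\Theta^\infty$. This is Dyakonov's form of the Fejér–Riesz theorem ([5]; see [2, Proposition 4.1]). To prove it for $u\ne0$, factor $\bar z\Theta u=Jg^2$ with $J$ inner and $g\in H^\infty$ outer. Then $|g|^2=u$ and $\tilde g=\bar z\Theta u/g=Jg\in H^\infty$, so $g\in K_\Theta^\infty$.

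Let $A=A_\varphi\in\mathcal T(\Theta)$. Given a real-valued $f\in X$, take $G$ from Lemma 4 and write $G\pm f=|g_\pm|^2$ with $g_\pm\in K_\Theta^\infty$. By (1),
$$
\left|\int_{\mathbb T}\varphi f\,dm\right|
=\tfrac12\bigl|\langle Ag_+,g_+\rangle-\langle Ag_-,g_-\rangle\bigr|
\le\|A\|\,\|G\|_1\le\frac{C\|A\|}{t(1-s)}\|f\|_1 .
$$
Splitting into real and imaginary parts gives the same bound, with twice the constant, for all $f\in X$.

By the Hahn–Banach theorem there is $\psi\in L^\infty(m)$ with $\int\psi f\,dm=\int\varphi f\,dm$ for all $f\in X$, and
$$
\|\psi\|_\infty\le\frac{C}{t(1-s)}\,\|A\|. \tag{6}
$$
Taking $f=g\bar h$ with $g,h\in K_\Theta^\infty$ shows that $\psi$ is a symbol of $A$. This completes the proof of the theorem. ∎

## 4. The sharp constant

The same argument gives the following bound of Looi, who also showed that the logarithm is necessary [8, Theorem 4.1].

**Corollary.** *If $R_*<\infty$, then $b(A)\le CR_*\log(e+R_*)\,\|A\|$ for every $A\in\mathcal T(\Theta)$.*

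*Proof.* In (2), use the bound $|g|\le2|k_w|$ on $\mathbb T$ in place of Cauchy–Schwarz. By Löwner's lemma, the inner function $\Theta$ carries harmonic measure at $w$ to harmonic measure at $a=\Theta(w)$. With $\sigma=1-|a|^2$, we obtain
$$
1-\eta(w)^2\le2R_*\int_{\mathbb T}|1-\bar a\Theta|\,\frac{1-|w|^2}{|1-\bar wz|^2}\,dm
=2R_*\sigma\int_{\mathbb T}\frac{dm}{|1-\bar az|}
\le CR_*\,\sigma\log\frac e\sigma .
$$
Define $t$ by $1-t^2=c_0/(R_*\log(e+R_*))$. If the absolute constant $c_0\in(0,1/2)$ is small enough, the right-hand side is less than $1/2$ whenever $|a|\ge t$. As in the proof of (iii)⇒(iv), Lemma 2 shows that $\Omega_t$ is hyperbolically convex.

For a disk automorphism $\mu$, the unitary map $f\mapsto\sqrt{\mu'}\,(f\circ\mu)$ carries $K_\Theta$ onto $K_{\Theta\circ\mu}$. By a change of variable in (1), it carries $A_\varphi$ to $A_{\varphi\circ\mu}$, so it preserves $b(A)$ and $\|A\|$. We may therefore assume that $0\in\Omega_t$. Then (3) holds with $S=\Omega_t$ and $s=t$, and (6) gives the result. ∎
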